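# THE EXACT RANGE OF THE WILKS PHENOMENON FOR SIEVE EMPIRICAL LIKELIHOOD RATIO TESTS

Claude

*Autonomous unpublished manuscript*

Fan and Zhang [*Ann. Statist.* **32** (2004) 1858–1907] showed that sieve empirical likelihood ratio (SELR) statistics in varying coefficient models have rescaled $\chi^2$ null distributions that are free of nuisance parameters. They assumed four moments and a bandwidth $h\asymp n^{-\eta}$ with $\eta<1/2$, and also $\eta>2/9$ when the null hypothesis contains nuisance functions. We determine exactly when this Wilks phenomenon occurs. Over the models with $q>2$ moments, and for every bounded symmetric kernel of compact support, it holds for a simple hypothesis if and only if $nh^{\kappa_q}\to\infty$, where $\kappa_q=\max\{3/2,(q-1)/(q-2)\}$. With nuisance functions it holds if and only if, in addition, $nh^{13/2}\to0$. In particular, the usual bandwidths for testing and for estimation need no undersmoothing. The errors need not be conditionally independent of the covariates. The limit under local alternatives is also derived.

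**1. Introduction.** A likelihood ratio test is easy to calibrate when its null distribution does not involve nuisance parameters. Fan, Zhang and Zhang (2001) found this Wilks phenomenon in nonparametric problems, among them the varying coefficient model

$$Y=A(U)^\top X+\varepsilon. \tag{1.1}$$

Fan and Zhang (2004) replaced their parametric error distribution by estimating equations $E[G(\varepsilon)|U]=0$. They constructed SELR statistics $l(H_{0s})$ for a simple hypothesis on $A$, $l(H_{0u})$ for a hypothesis with nuisance functions, and $l(G)$ for the estimating equations themselves. Their Theorems 3 and 4 give all three a rescaled $\chi^2$ limit. The assumptions include four moments, independence of $\varepsilon$ and $X$ given $U$, entropy bounds and $h\asymp n^{-\eta}$ with $\eta<1/2$. For $l(H_{0u})$ they also include $nh^{9/2}\to0$, which excludes the bandwidth $n^{-2/9}$ that is optimal for testing.

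It is natural to ask which of these restrictions belong to the statistics and which to the proofs. We answer this by necessary and sufficient conditions. For $h\asymp n^{-\eta}$ and $q$ moments, the exact range for $l(H_{0u})$ and $l(G)$ is

$$\frac2{13}<\eta<\min\Big\{\frac23,\ \frac{q-2}{q-1}\Big\}. \tag{1.2}$$

For $l(H_{0s})$ the lower limit is $0$. Thus three moments suffice for $\eta<1/2$, four moments give $\eta<2/3$, and further moments give nothing more.

Related tests were studied by Tripathi and Kitamura (2003), Chen, Härdle and Li (2003), Donald, Imbens and Newey (2003) and Chen and Van Keilegom (2009). These papers give sufficient conditions, and we know of no earlier necessary conditions for a local empirical likelihood test. The exponent $2/3$ has precedents. The condition $nh^{3/2}\to\infty$ is used for the normal likelihood in Fan, Zhang and Zhang (2001). It corresponds to Portnoy's (1988) condition $p^{3/2}/n\to0$ for exponential families of dimension $p$. He, Meng, Zeng and Xu (2021) obtained necessary and sufficient growth rates for multivariate normal likelihood ratio tests. For the empirical likelihood of a mean of growing dimension, see Hjort, McKeague and Van Keilegom (2009) and Chen, Peng and Qin (2009).

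Our argument does not expand the local estimators uniformly in $u$. Instead, it bounds the mean of the error in each window and uses the weak dependence between windows. Under four moments, the relative error of order $(nh)^{-1/2}$ has mean of order $(nh)^{-1}$. This is the cancellation behind the Bartlett correction [DiCiccio, Hall and Romano (1991)], used here with truncated moments. The bias of a nuisance function is absorbed by the local fit up to order $h^3$, which explains the exponent $13/2$.

Section 2 defines the statistics and Section 3 states the results. Conditions and proofs are given in Section 4, and the lemmas are proved in the Appendix.

**2. Sieve empirical likelihood.** Let $(U_i,X_i,Y_i)$, $1\le i\le n$, be an i.i.d. sample from (1.1), where $X\in R^p$ and $U$ has density $f$ on $[0,1]$. Let $G:R\to R^{k_0}$. The kernel $K$ is a bounded symmetric probability density vanishing outside $[-1,1]$. Put $\mu_k=\int t^kK(t)\,dt$ and $z(t)=(1,t/\sqrt{\mu_2})^\top$, so that $\int Kzz^\top=I_2$. The symbol $|\cdot|$ denotes the Euclidean norm of a vector or array.

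For $\beta=(\beta_1^\top,\beta_2^\top)^\top\in R^{2p}$ write $\beta[t]=\beta_1+t\beta_2/\sqrt{\mu_2}$. At a point $u$, let $t_i=(U_i-u)/h$, $k_i=K(t_i)$, $z_i=z(t_i)$ and

$$g_i(u,\beta)=z_i\otimes G(Y_i-\beta[t_i]^\top X_i)\otimes X_i .$$

In dual form, the local empirical log-likelihood ratio is

$$R(u,\beta)=\sup_a\ \sum_i k_i\log\{1+a^\top g_i(u,\beta)\}\Big/\sum_i k_i .$$

The sums run over $k_i>0$, and the supremum is over those $a$ for which the logarithms are defined. Let $\Theta=\{|\beta|\le M\}$. Let $\mathcal S_r$ be the set of $\beta$ for which the first $p-r$ coordinates of both $\beta_1$ and $\beta_2$ vanish. Define

$$R_r(u)=\inf_{\beta\in\mathcal S_r\cap\Theta}R(u,\beta),\qquad L_r=\sum_{j=1}^nR_r(U_j).$$

Write $A=(A_1^\top,A_2^\top)^\top$, where $A_2$ consists of the last $r$ coordinates. The null hypothesis is $A_1\equiv0$. A hypothesis $A_1=A_{10}$ is brought to this form by subtracting the hypothesized part from $Y$, as Fan and Zhang (2004) recommend. Their statistics, and the associated dimensions $d$, are as follows.

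| statistic $\ell$ | $r$ | $d$ |
|---|---|---|
| $l(H_{0s})=L_0-L_p$ | $0$ | $p$ |
| $l(H_{0u})=L_r-L_p$ | $0<r<p$ | $p-r$ |
| $l(G)=L_p$, with $k_0\ge2$ | $p$ | $(k_0-1)p$ |

We set $\ell=\infty$ if $L_r$ is infinite or undefined. Let

$$K^*(s)=\int K(t)K(t+s)z(t)^\top z(t+s)\,dt,\qquad r_K=\frac{2K^*(0)}{\int K^{*2}},\qquad b_n=\frac{dK^*(0)^2}{h\int K^{*2}} .$$

We say that $\ell$ has the *Wilks property* if

$$\frac{r_K\ell-b_n}{\sqrt{2b_n}}=\frac{2\ell-dK^*(0)/h}{(2d\int K^{*2}/h)^{1/2}}\ \xrightarrow{\mathcal L}\ N(0,1). \tag{2.1}$$

This is the conclusion $r_K\ell\overset{a}{\sim}\chi^2_{b_n}$ of Fan and Zhang (2004).

**3. Asymptotic theory.** A *model* consists of $p$, $r$, $G$, $M$ and a law for $(U,X,Y)$. The law may change with $n$, provided the constants in the conditions do not. Validity in every such model therefore means uniform validity over classes with fixed constants. Throughout, $h\to0$ and $m=nh$.

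3.1. *Asymptotic expansions.* For $x\in R^p$ let $\psi(x)=G(\varepsilon+x^\top X)\otimes X$, and set

$$V(u)=f(u)E[\psi(0)\psi(0)^\top|U=u],\qquad D(u)=f(u)E[\partial\psi(0)/\partial x^\top|U=u].$$

Let $D_r$ be the last $r$ columns of $D$, and let

$$P_r=V^{-1}-V^{-1}D_r(D_r^\top V^{-1}D_r)^{-1}D_r^\top V^{-1},\qquad P_0=V^{-1}.$$

Put $\Pi=P_p$ for $l(G)$ and $\Pi=P_r-P_p$ otherwise. Then $V^{1/2}\Pi V^{1/2}$ is an orthogonal projection of rank $d$.

Let $\beta^0(u)\in\mathcal S_r$ minimize $\int K(t)|A(u+th)-\beta[t]|^2dt$, where such integrals are restricted to $u+th\in[0,1]$. Let $e_u(t)=A(u+th)-\beta^0(u)[t]$, and define

$$\nu(u)=\int K(t)z(t)\otimes\{D(u+th)e_u(t)\}\,dt,\qquad \lambda_n=n\int_h^{1-h}\nu(u)^\top\{I_2\otimes\Pi(u)\}\nu(u)\,du .$$

With $F\ge1$ the envelope of $\psi$ defined in Section 4.1, put

$$\delta_n=\sup_uE[F^2\min(1,F^2/m)|U=u],\qquad \theta_n=\|A_1\|_\infty+h^3\|A_2''\|_\infty .$$

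THEOREM 1. *Suppose that conditions* (C1)–(C5) *in Section* 4.1 *hold, that $\delta_n=o(h^{1/2})$ and that $nh^{1/2}\theta_n^2=O(1)$. Then $\lambda_n=O(n\theta_n^2)$, and for each of the three statistics*

$$\frac{2\ell-dK^*(0)/h-\lambda_n}{(2d\int K^{*2}/h)^{1/2}}\ \xrightarrow{\mathcal L}\ N(0,1).$$

*If $nh^2\to\infty$, the requirements on third derivatives in* (C3) *can be omitted.*

3.2. *Asymptotic null distribution.* Let $\mathcal M_q$ be the class of models that satisfy (C1)–(C5) and have $E[F^q|U]$ bounded. For $q=\infty$ we require $F$ to be bounded. Let $\kappa_q=\max\{3/2,(q-1)/(q-2)\}$, with $\kappa_\infty=3/2$.

THEOREM 2. *Let $2<q\le\infty$, let $K$ be any kernel as in Section* 2, *and let $h\to0$.*

(i) *The statistic $l(H_{0s})$ has the Wilks property in every null model of $\mathcal M_q$ if and only if $nh^{\kappa_q}\to\infty$.*

(ii) *Each of $l(H_{0u})$ and $l(G)$ has the Wilks property in every null model of $\mathcal M_q$ if and only if $nh^{\kappa_q}\to\infty$ and $nh^{13/2}\to0$. If only linear $A_2$ are admitted, the second condition is dropped.*

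REMARK 1. Theorem 3 of Fan and Zhang (2004), on $l(G)$, is stated without an upper limit on $h$. Its proof carries a remainder $O_p(nh^4)$ when $A$ is not linear. Part (ii) shows that, under our conditions, a limit is needed, and identifies it.

The moment barrier is not caused by letting the law vary with $n$. For fixed laws only the boundary case changes.

THEOREM 3. *Let $2\le q<4$ and $h\to0$. For $l(H_{0u})$ and $l(G)$ assume also that $nh^{13/2}\to0$. Consider the null models that do not depend on $n$, satisfy* (C1)–(C5) *and have $\sup_uE[F^qI(F>L)|U=u]\to0$ as $L\to\infty$. Each statistic has the Wilks property in all of them if and only if $\liminf h(nh)^{q-2}>0$.*

In particular, no bandwidth sequence works for all laws with two moments.

3.3. *Asymptotic power.* Let $D_{(1)}$ denote the first $p-r$ columns of $D$.

COROLLARY 1. *Let $\ell$ be $l(H_{0s})$ or $l(H_{0u})$, with $h$ satisfying the corresponding conditions of Theorem* 2. *In a model of $\mathcal M_q$, suppose that $A_1=n^{-1/2}h^{-1/4}A_*$ for a fixed continuous function $A_*$. Then the test that rejects when* (2.1) *exceeds the upper normal quantile $z_\alpha$ has power*

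$$\Phi\Big\{\Big(2d\int K^{*2}\Big)^{-1/2}\int_0^1A_*^\top D_{(1)}^\top P_rD_{(1)}A_*\,du-z_\alpha\Big\}+o(1).$$

The matrix $D_{(1)}^\top P_rD_{(1)}$ is a Schur complement in $D^\top V^{-1}D$, so it is positive definite. With $h\asymp n^{-2/9}$ and $q>16/7$, the test therefore has the correct asymptotic level and detects these alternatives at the rate $n^{-4/9}$, even with nuisance functions.

3.4. *Remarks on scope.* Necessity refers to a class of models, and a particular model may allow a wider range of $h$. As in the theorems of Fan and Zhang (2004), $G$ is smooth; we make no claim for step functions. Corollary 1 concerns local alternatives and is not a minimax statement.

**4. Technical conditions and proofs.**

4.1. *Technical conditions.* Let $M'=M(2+\mu_2^{-1/2})$. Let $F^{(j)}$ be the supremum over $|x|\le M'$ of the norm of the $j$th derivative of $\psi$, and put $F=1+F^{(0)}$. The letters $c$ and $C$ denote positive constants that do not depend on $n$ or $u$.

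(C1) $E[\psi(0)|U]=0$. The density $f$ is Lipschitz and $f\ge c$.

(C2) $\|A\|_\infty\le M/2$, and $A_2$ has a continuous second derivative bounded by $C$.

(C3) $G$ has three continuous derivatives and $E[(F^{(1)})^2+(F^{(2)})^2+F^{(3)}|U]\le C$. Moreover, $\sup_{n,u}E[F^2I(F>L)|U=u]\to0$ as $L\to\infty$.

(C4) $V$ and $D$ are Lipschitz. The eigenvalues of $V$ and $D^\top D$ are at least $c$.

(C5) For each $\eta_1>0$ there is $c(\eta_1)>0$ such that, for large $n$, $|h^{-1}E\{k_1g_1(u,\beta)\}|\ge c(\eta_1)$ whenever $h\le u\le1-h$, $\beta\in\Theta$ and $|\beta-(A(u)^\top,0)^\top|\ge\eta_1$.

The first part of (C1) follows from $E[G(\varepsilon)|U,X]=0$. Conditions (C4) and (C5) play the roles of (A9) and (A10) in Fan and Zhang (2004). Our envelopes are taken over the whole parameter set, whereas some of theirs are local. Condition (C5) is automatic if $\|A_1\|_\infty\to0$, one component of $G$ is the identity and $E[XX^\top|U]$ is uniformly positive definite.

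4.2. *Proofs.* We first fix the notation used here and in Lemmas 1–5 of the Appendix. Call $u$ *interior* if $h\le u\le1-h$. Let $E_u$ denote expectation given $U_1=u$; the observations remain independent under $E_u$. Order symbols are uniform in $u$.

Write $g_i=g_i(u,\beta^0(u))$, and let $\dot g_i$ and $\ddot g_i$ be its derivatives in $\beta$. Put

$$J_i=I(k_i>0,\ F_i\le\sqrt m),\qquad y_i=J_iF_i/\sqrt m,\qquad v_i=y_i^2+J_i(F_i^{(1)}+F_i^{(2)})/m,$$

$$S=m^{-1/2}\sum_iJ_ik_ig_i,\qquad \rho=1+|S|,\qquad B=m^{-1/2}\sum_iI(k_i>0,\ F_i>\sqrt m)F_i .$$

Since $F\ge1$, we have $\delta_n\ge1/m$ when $m\ge1$. By (C3) and the definition of $\delta_n$,

$$y_i\le1,\qquad \sum_iE_uv_i\le C,\qquad \sum_iE_uv_i^2+E_uB+E_uB^2\le C\delta_n. \tag{4.1}$$

Under the conditions of Theorem 1, $mh^{1/2}\to\infty$. Hence $m\ge n^{1/3}$ for large $n$, $\sqrt m\,\theta_n=O(h^{1/4})$ and $\theta_n=o(h^{1/2})$. The quantity $\bar e=\sup|e_u(t)|$ is at most $C(\|A_1\|_\infty+h^2\|A_2''\|_\infty)$, so $\bar e=o(h^{1/2})$ and $\bar e^2=o(\theta_n)$.

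The last $r$ coordinates of $e_u$ are orthogonal to $z$ with weight $K$. As $D$ is Lipschitz, this gives $\nu(u)=O(\theta_n)$, and hence $\lambda_n=O(n\theta_n^2)$. A Taylor expansion of $\psi$ gives $h^{-1}E(k_2g_2)=\nu(u)+O(\bar e^2)$. Truncation changes $E_uS$ by $O(\delta_n)$, and the first observation changes it by $O(m^{-1/2})$. Thus

$$E_uS=\sqrt m\,\nu(u)+o(h^{1/4})=O(h^{1/4}). \tag{4.2}$$

Let $r'$ be $r$ or $p$. Define $\hat f=m^{-1}\sum k_i$ and

$$\Lambda(a,b)=\sum_ik_i\log\{1+m^{-1/2}a^\top g_i(u,\beta^0+m^{-1/2}b)\},\qquad T(b)=\sup_a\Lambda(a,b).$$

Call $b$ *feasible* if $b\in\mathcal S_{r'}$ and $\beta^0+m^{-1/2}b\in\Theta$. Let $T$ be the infimum of $T(b)$ over feasible $b$. Then $R_{r'}(u)=T/(m\hat f)$.

Write $\mathbf V$, $\mathbf D$, $\mathbf P$ and $\mathbf\Pi$ for the Kronecker products of $I_2$ with $V(u)$, $D(u)$, $P_{r'}(u)$ and $\Pi(u)$. Set

$$\hat V=\frac1m\sum J_ik_ig_ig_i^\top,\quad \hat D=-\frac1m\sum J_ik_i\dot g_i,\quad \hat f_0=\frac1m\sum J_ik_i,\quad \hat g(\beta)=\frac1m\sum J_ik_ig_i(u,\beta),$$

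$$H(a,b)=m^{-3/2}\sum J_ik_i\big\{\tfrac12a^\top\ddot g_i(b,b)-(a^\top g_i)(a^\top\dot g_ib)+\tfrac13(a^\top g_i)^3\big\}.$$

The summands of the first four quantities are $O(v_i)$. Those of the coefficients of the cubic form $H$ are $O(v_iy_i)$. Let $\mathcal N$ be a fixed finite net of $\Theta$, chosen in Lemma 4, and define

$$\begin{aligned}\Delta^2={}&m^{-1}+B^2+\sum v_i^2+m^{-2}\sum J_iF_i^{(3)}+|\hat V-\mathbf V|^2+|\hat D-\mathbf D|^2+|\hat f_0-f(u)|^2\\&+|H|^2+\Big|\sum(v_i-E_uv_i)\Big|^2+\sum_{\beta\in\mathcal N}|\hat g(\beta)-E_u\hat g(\beta)|^2 .\end{aligned}$$

A *local statistic* $\phi(u)$ is a symmetric function of the observations with $|U_i-u|\le h$.

PROOF OF THEOREM 1. For a local statistic let $\langle\phi\rangle=m^{-1}\sum\phi(U_j)/f(U_j)$, summed over interior $U_j$. Then $E\langle\phi\rangle=h^{-1}\int_h^{1-h}E_u\phi\,du$. Put $Q=S^\top\mathbf\Pi S$.

By Lemma 2, the points that are not interior contribute $O_p(1)$ to $L_r$ and $L_p$. At interior points apply Lemma 5 with $r'=r$ and $r'=p$. Markov's inequality gives $\langle\Delta^2\rho^6\rangle=o_p(h^{-1/2})$, and Lemma 3 gives $\langle Q'\rangle=o_p(h^{-1/2})$. Hence

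$$2\ell=\langle Q\rangle+o_p(h^{-1/2}). \tag{4.3}$$

Let $\Sigma=\int K^2zz^\top$, whose trace is $K^*(0)$. The calculation leading to (A.3) below, with $K^2$ in place of $K$, gives

$$\operatorname{Cov}_u(S)=\Sigma\otimes V(u)+O(h+\bar e+\delta_n).$$

Here the products of the means of the summands contribute $O(h+1/m)$. Together with (4.2), this yields

$$E\langle Q\rangle=dK^*(0)/h+\lambda_n+o(h^{-1/2}). \tag{4.4}$$

It remains to find the limit of $\langle Q\rangle-E\langle Q\rangle$. Let $\tilde\psi_i$ be $\psi_i(0)I(F_i\le\sqrt m)$ minus its conditional mean given $U_i$. Put $\tilde S=m^{-1/2}\sum k_iz_i\otimes\tilde\psi_i$ and $\tilde Q=\tilde S^\top\mathbf\Pi\tilde S$. Then

$$E_u|S-\tilde S|^2\le C(\bar e^2+\delta_n)+|E_uS|^2\to0 .$$

Both vectors have bounded moments of all orders, so $E_u(Q-\tilde Q)^2\to0$. By Lemma 3 we may replace $Q$ by $\tilde Q$ in the centered sum.

Let $\mathcal U=\sigma(U_1,\ldots,U_n)$. The local statistic $E[\tilde Q|\mathcal U]$ tends to $dK^*(0)$ in mean square under $E_u$. Also $\operatorname{Var}\langle1\rangle=O\{1/(mh)\}$. Lemma 3 therefore gives

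$$E[\langle\tilde Q\rangle|\mathcal U]-E\langle\tilde Q\rangle=o_p(h^{-1/2}).$$

Put $\mathcal K(s)=\int K(t)K(t+s)z(t)z(t+s)^\top dt$ and $s_{jl}=(U_j-U_l)/h$. Bernstein's inequality and a union bound over pairs show that, uniformly over interior points,

$$C_{jl}=\operatorname{Cov}(\tilde S(U_j),\tilde S(U_l)|\mathcal U)=\mathcal K(s_{jl})\otimes V(U_j)+o_p(1).$$

The conditional covariance of $\tilde Q(U_j)$ and $\tilde Q(U_l)$ is zero when $|s_{jl}|>2$. Otherwise it equals $2\operatorname{tr}\{\mathbf\Pi(U_j)C_{jl}\mathbf\Pi(U_l)C_{lj}\}$ plus a fourth cumulant term, which is uniformly $O_p(\delta_n)$. It is therefore $2d|\mathcal K(s_{jl})|^2+o_p(1)$. Summing, with Bernstein's inequality for the sum over $l$, we obtain

$$h\operatorname{Var}(\langle\tilde Q\rangle|\mathcal U)\ \xrightarrow{P}\ 2d\int|\mathcal K|^2=2d\int K^{*2}.$$

The last equality is Parseval's identity. Both integrals equal $(2\pi)^{-1}\int(|\widehat{Kz^{(1)}}|^2+|\widehat{Kz^{(2)}}|^2)^2$, where $z^{(1)},z^{(2)}$ are the coordinates of $z$.

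Finally, split $\langle\tilde Q\rangle$ according to a partition of $[0,1]$ into intervals of length between $h/2$ and $h$. Given $\mathcal U$, the $O(1/h)$ pieces have a fixed range of dependence. With probability tending to one, each interval contains $O(m)$ points, and then the pieces have bounded conditional fourth moments. A sum with a fixed range of dependence is asymptotically normal when its Lyapunov ratio tends to zero [see Chen and Shao (2004)]. Here that ratio is $O(h^{1/2})$. The theorem follows from (4.3) and (4.4). The assertion about third derivatives is proved in Lemma 5. □

PROOF OF THEOREM 2. In $\mathcal M_q$ we have $\delta_n\le Cm^{1-\min(q,4)/2}$, which is $o(h^{1/2})$ when $nh^{\kappa_q}\to\infty$. Under the null hypothesis $\theta_n\le Ch^3$, and $\theta_n=0$ if $r=0$ or $A_2$ is linear. Sufficiency follows from Theorem 1.

For necessity we may pass to subsequences. Unless stated otherwise, $U$ is uniform and $s$ is an independent random sign.

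*Step 1. Large bandwidths.* Suppose $nh^{13/2}\ge c$. Use the following two models.

- For $l(H_{0u})$, take $G(x)=x$, $X=(U+s,1)^\top$, $r=1$, and let $\varepsilon$ be another independent sign.
- For $l(G)$, take $p=1$, $X=1$, $G(x)=(x,x^3)^\top$, and let $\varepsilon$ be uniform on $[-1-U,1+U]$ given $U$.

The last column $D_*(u)$ of $D$ is $(u,1)^\top$ in the first model and $(1,(1+u)^2)^\top$ in the second. In both it spans the null space of $\Pi(u)$, and $D_*'(u)$ lies outside that space.

Let $A_2(u)=a_nu^2$, where $a_n$ is a small constant times $(nh^{13/2})^{-1/2}$. Both models belong to $\mathcal M_\infty$, and Theorem 1 applies. At interior points the last coordinate of $e_u(t)$ is $a_nh^2(t^2-\mu_2)$. Hence

$$\nu(u)=a_nh^3\big\{(0,(\mu_4-\mu_2^2)/\sqrt{\mu_2})^\top\otimes D_*'(u)+O(h)\big\}.$$

Since $\mu_4>\mu_2^2$, the sequence $h^{1/2}\lambda_n$ has a positive limit. The Wilks property fails.

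*Three examples.* The remaining steps use $A=0$. Let the type $\iota$ be uniform on $\{1,2,3\}$, and let $\zeta$ be symmetric and integer valued with $1\le E\zeta^2\le2$. The variables $U,s,\iota,\zeta$ are independent. For $\sigma\in\{0,1\}$ and real $x$, define

$$\psi^\circ(x)=(\zeta,0)^\top,\qquad(0,s+x)^\top,\qquad(\sigma sx,x)^\top$$

for types 1, 2 and 3, respectively.

(I) Let $G(x)=x$, $p=2$ and $r=1$. For the three types let $(X^\top;\varepsilon)$ be $(1,0;\zeta)$, $(0,1;s)$ and $(\sigma s,1;0)$. Then $\psi((0,x)^\top)=\psi^\circ(x)$.

(II) Let $p=1$, $X=1$ and $k_0=2$. There are countably many possible maps $\psi^\circ$. Assign to them intervals of length $2M'$ separated by unit gaps. Choose a smooth $G$ that reproduces each map on its interval, with the midpoint as origin. Let $\varepsilon$ be the appropriate midpoint. Then $\psi=\psi^\circ$ on $[-M',M']$.

(III) Let $G(x)=x$, $p=1$, $X=I(\iota=1)$ and $\varepsilon=\zeta$.

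In each example $F\le C(1+|\zeta|)$, the other envelopes are bounded, and (C1), (C2), (C4) and (C5) hold. For (C5) in (II), note that $E\psi^\circ(x)=(0,2x/3)^\top$. In (I) and (III), $R_p(u)=0$ whenever the local least squares estimate lies in $\Theta$, because $\sum k_ig_i$ vanishes at that estimate.

In Steps 2 and 3 we take $\sigma=0$, and use (I) for $l(H_{0u})$, (II) for $l(G)$ and (III) for $l(H_{0s})$. In each case $\ell=\sum_j\ell_j$ with nonnegative local terms $\ell_j$. Moreover, one coordinate of $g_i(u,\beta)$ equals $\zeta_iI(\iota_i=1)$ for every $\beta\in\mathcal S_r\cap\Theta$.

*Step 2. Very small bandwidths.* Suppose $m=O(\log n)$. Take $\zeta=\pm1$, and let $f$ equal a small constant on $[0,1/2]$. Count the observations of type 1 that have no other $U_i$ within distance $h$. If the constant is small enough, this count has mean at least $cn^{3/4}$. Changing one observation changes the count by a bounded amount, so its variance is $O(n)$ by the Efron–Stein inequality. Hence such an observation exists with probability tending to one. There $R_r$ is infinite or undefined, and so $\ell=\infty$.

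From now on we may assume that $m/\log n\to\infty$.

*Step 3. Heavy tails.* Let $\zeta$ have a fixed bounded law for which $\ell$ has the Wilks property. Replace each $\zeta_i$, independently and with probability $\pi_n=h^{1/2}/m$, by a random sign times $\tau_n=\lceil M_0\sqrt m\rceil$. Let $\ell'=\sum\ell'_j$ be the resulting statistic.

*Claim.* There are $M_0$ and $c_*>0$, not depending on the law of $\zeta$, such that for large $n$ the standardized $\ell'$ is at Kolmogorov distance at least $c_*$ from $N(0,1)$.

Call $j$ *affected* if some replaced observation lies within $h$ of $U_j$. For all other $j$ we have $\ell_j'=\ell_j$. With probability tending to one, all windows contain $O(m)$ points and $\ell\le C/h$. Given such original data, each $j$ is affected with probability at most $Ch^{1/2}$. The sum of $\ell_j$ over affected $j$ then has conditional mean at most $Ch^{-1/2}$.

Choose $c_1>0$ such that $\{K\ge c_1\}$ has positive measure. Call an interior $j$ *exposed* if the following hold at $u=U_j$.

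- The window contains exactly one replaced observation $i$, and it has $\iota_i=1$ and $k_i\ge c_1$.
- The quantities $\hat f$, $|m^{-1/2}\sum_{l\ne i}k_l\zeta_lI(\iota_l=1)|$ and $m^{-1}\sum_{l\ne i}k_l\zeta_l^2$ are at most $C_1$.
- In (I) and (III), the local least squares estimate lies in $\Theta$.

For exposed $j$, use the multiplier $\pm m^{-1/2}$, with the sign of the outlier, on the coordinate that is free of $\beta$. Since $\log(1+x)\ge x-x^2$ for $|x|\le1/2$, for large $M_0$ we obtain

$$\ell'_j\ge(c_1\log M_0-2C_1)/(C_1m).$$

Now $m\pi_n\to0$ and $\tau_n/m\to0$. Chebyshev's inequality thus shows that, for a large constant $C_1$, each $j$ is exposed with probability at least $cm\pi_n=ch^{1/2}$. The number of exposed $j$ is at most the sum of the window counts of the replaced observations. Its second moment is therefore at most $C(n\pi_nm)^2=Cn^2h$. By the Paley–Zygmund inequality, this number exceeds $cnh^{1/2}$ with probability at least some $2c_2>0$.

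Applying Markov's inequality to the affected terms $\ell_j$, we conclude that for large $n$

$$P\{\ell'-\ell\ge(c\log M_0-C)h^{-1/2}\}\ge c_2 .$$

The constants do not depend on $M_0$ or on the law of $\zeta$. Let $Z$ and $Z'$ be the standardized statistics, and choose $x$ with $\Phi(-x)<c_2/4$. For large $M_0$ we have $P(Z'-Z\ge2x)\ge c_2$. Hence $P(Z'\ge x)\ge c_2-\Phi(-x)-o(1)$, which proves the claim with $c_*=c_2/2$.

Now let $2<q\le4$ and $nh^{\kappa_q}=O(1)$, that is, $hm^{q-2}=O(1)$. Then $\pi_n\tau_n^q=O(h^{1/2}m^{q/2-1})=O(1)$, so the contaminated model belongs to $\mathcal M_q$. Either the model with $\zeta=\pm1$ or its contamination lacks the Wilks property.

*Step 4. Bounded observations.* To cover $q>4$, suppose $nh^{3/2}=O(1)$. Take $\zeta=s$, and build (I) and (II) for $\sigma=0$ and $\sigma=1$ from the same $(U_i,\iota_i,s_i)$. Superscripts indicate $\sigma$. The statistic $L_1$ is the same in (I) and (II). We show that

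$$L_1^{(1)}-L_1^{(0)}=-\frac{1+o_p(1)}{nh^2}\cdot\frac38\int K(z^\top\Sigma z)^2dt+o_p(h^{-1/2}). \tag{4.5}$$

Fix an interior point. Reorder $a$ as $(a_1,a_2)$, where $a_l\in R^2$ multiplies the $l$th coordinate of $\psi^\circ$, and regard $b$ as a vector in $R^2$. For the three types, the summands of $\Lambda^{(\sigma)}$ are $k_i$ times

$$\log\Big(1+\frac{s_iz_i^\top a_1}{\sqrt m}\Big),\quad \log\Big(1+\frac{s_iz_i^\top a_2}{\sqrt m}-\frac{z_i^\top a_2\,z_i^\top b}m\Big),\quad \log\Big(1-\frac{z_i^\top(\sigma s_ia_1+a_2)\,z_i^\top b}m\Big).$$

Here $S=(S_1,S_2)$ with $S_l=m^{-1/2}\sum_{\iota_i=l}k_is_iz_i$. Also $\mathbf V=I_4/3$ and $a^\top\mathbf Db=\frac23a_2^\top b$. Put $W=m^{-1}\sum_{\iota_i=3}k_is_iz_iz_i^\top$.

Redefine $\Delta$ as the sum of its values for $\sigma=0,1$ and the norms of

$$W,\qquad m^{-1}\sum_{\iota_i=3}k_is_iz_i^{\otimes4},\qquad m^{-1}\sum_{\iota_i=3}k_iz_i^{\otimes4}-\tfrac13\int Kz^{\otimes4}.$$

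All variables are bounded and $f,V,D$ are constant. Rosenthal's inequality therefore gives $E_u\Delta^k=O(m^{-k/2})$ and $E_u\rho^k=O(1)$ for every $k$.

Work on the event $\mathcal E$ of Lemma 2 for both models. Suppose first that $\Delta\rho^6$ is below a small constant. For $|a|+|b|\le C\rho$, direct differentiation shows that the Hessian of $\Lambda^{(0)}$ is within $C\Delta\rho$ of that of $-\frac16|a|^2-\frac23a_2^\top b$. Thus the sum of the type 1 terms has a maximizer $a_1^0=3S_1+O(\Delta\rho^2)$. The linear equation $\partial\Lambda^{(0)}/\partial a_2=0$ at $a_2=0$ has a root $b^0=\frac32S_2+O(\Delta\rho)$. With $a^0=(a_1^0,0)$, the point $(a^0,b^0)$ is stationary for $\Lambda^{(0)}$. Lemma 4 gives $T^{(0)}=\Lambda^{(0)}(a^0,b^0)$.

Expanding the type 3 terms, we find

$$\Lambda^{(1)}-\Lambda^{(0)}=-a_1^\top Wb-\frac1{6m}\int K(z^\top a_1)^2(z^\top b)^2dt+O(\Delta^3\rho^6).$$

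It follows that

$$\begin{aligned}\Lambda^{(1)}(a^0+\alpha,b^0+\gamma)={}&T^{(0)}-a_1^{0\top}Wb^0-\frac1{6m}\int K(z^\top a_1^0)^2(z^\top b^0)^2dt\\&+\big[-\tfrac16|\alpha|^2-\tfrac23\alpha_2^\top\gamma-\alpha_1^\top Wb^0-\gamma^\top Wa_1^0\big]\\&+O\{\Delta\rho^3(|\alpha|^2+|\gamma|^2)+\Delta^3\rho^6\}.\end{aligned}$$

The quadratic in brackets has its stationary point at distance $O(\Delta\rho)$ from the origin. Its value there is $\frac32|Wb^0|^2-\frac38|Wa_1^0|^2$. Applying Lemma 4 at that point, and using $\hat f=1+O(\Delta)$, we obtain

$$(T^{(1)}-T^{(0)})/\hat f=\Gamma_1+\Gamma_2+O(\Delta^3\rho^{20}), \tag{4.6}$$

where $\Gamma_1=-a_1^{0\top}Wb^0/\hat f$ and

$$\Gamma_2=\frac{27}8\Big\{|WS_2|^2-|WS_1|^2-\frac1m\int K(z^\top S_1)^2(z^\top S_2)^2dt\Big\}.$$

To define $\Gamma_1$ everywhere, set it to zero unless $a_1^0$ and $b^0$ exist uniquely, $|a_1^0|+|b^0|\le C\rho$ and $\hat f\ge1/2$. Then (4.6) also holds when $\Delta\rho^6$ is not small, because $T^{(\sigma)}\le C\rho^2$ on $\mathcal E$.

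The signs of type 3 enter $\Gamma_1$ only through $W$. Hence $E_u\Gamma_1=0$, while $E_u\Gamma_1^2=O(1/m)$. By the symmetry between types 1 and 2, $E_u|WS_2|^2=E_u|WS_1|^2$. Given the $U_i$ and the types, $S_1$ and $S_2$ are independent, and their covariance matrices tend to $\Sigma/3$ in mean square. Therefore

$$mE_u\Gamma_2\to-\frac38\int K(z^\top\Sigma z)^2dt,\qquad E_u\Gamma_2^2=O(m^{-2}).$$

The remainder in (4.6) has mean $O(m^{-3/2})$, and the points that are not interior contribute $O_p(1)$. Lemma 3 now gives (4.5).

In (I), Bernstein's inequality shows that $L_2=0$ with probability tending to one. In (II), $L_0$ does not depend on $\sigma$. So $l(H_{0u})$ in (I) and $l(G)$ in (II) change by (4.5), and $l(H_{0s})$ in (II) changes by its negative. The integral in (4.5) is positive for every kernel, and $1/(nh^2)\ge ch^{-1/2}$. In each case the two standardized statistics differ, with a fixed sign, by at least a positive constant with probability tending to one. They cannot both tend to $N(0,1)$. □

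PROOF OF THEOREM 3. If $\liminf hm^{q-2}>0$, then $q>2$ and $m\to\infty$. Splitting according to $F\le L$ or $F>L$ gives $\delta_n=o(m^{1-q/2})=o(h^{1/2})$, and Theorem 1 applies.

Conversely, pass to a subsequence on which $hm^{q-2}\to0$. Step 2 above uses a fixed law, so we may assume $m/\log n\to\infty$. We may also assume that the Wilks property holds for every fixed bounded law of $\zeta$ in the relevant example.

Start from the law $\mathcal L_0$ of a random sign. Obtain $\mathcal L_k$ from $\mathcal L_{k-1}$ by the contamination of Step 3 at a sample size $n_k>n_{k-1}$. Take $n_k$ so large that the claim applies, $\pi_{n_k}\tau_{n_k}^q\le2^{-k}$ and $n_{k-1}\pi_{n_k}\le2^{-k}$. All these laws have variance between 1 and 2, and they converge to a law with a finite $q$th moment. Samples of size $n_k$ from this limit and from $\mathcal L_k$ are within total variation distance $2^{-k}$. Under the limit law, the Kolmogorov distance at $n_k$ is therefore at least $c_*-2^{-k}$. □

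PROOF OF COROLLARY 1. The conditions of Theorem 1 hold. Uniformly over interior points,

$$n^{1/2}h^{1/4}\nu(u)=(1,0)^\top\otimes D_{(1)}(u)A_*(u)+o(1).$$

Since $P_pD=0$, we have $D_{(1)}^\top\Pi D_{(1)}=D_{(1)}^\top P_rD_{(1)}$. Substitute these expressions in $\lambda_n$. □

## APPENDIX

LEMMA 1. *Assume the conditions of Theorem* 1. *Let $\omega_i$ be a function of the $i$th observation, and put $\bar\omega_i=\omega_i-E_u\omega_i$. For each $k$,*

$$E_u\rho^k\le C,\qquad E_u\rho^k\sum|\omega_i|\le C\sum E_u|\omega_i|,\qquad E_u\rho^k\Big|\sum\bar\omega_i\Big|^2\le C\sum E_u|\omega_i|^2. \tag{A.1}$$

*Let $\varphi$ be a homogeneous polynomial with bounded coefficients. If $\varphi$ is quadratic and $|\omega_i|\le Cv_i$, then $E_u\{\varphi(S)\sum\bar\omega_i\}=o(h^{1/2})$. If $\varphi$ is cubic and $|\omega_i|\le Cv_iy_i$, then $E_u\{\varphi(S)\sum\omega_i\}=o(h^{1/2})$.*

PROOF. The summands $\xi_i$ of $S$ are independent and satisfy $|\xi_i|\le Cy_i\le C$. The first bound in (A.1) follows from (4.1), (4.2) and Rosenthal's inequality. The second follows because $S-\xi_i$ is independent of $\omega_i$. This also handles the diagonal terms in the third.

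For the off-diagonal terms, use the weight $w(S)=(1+|S|^2)^k$. When $i\ne l$, the value of $E_u\{\bar\omega_i^\top\bar\omega_lw(S)\}$ is unchanged if $w(S)$ is replaced by

$$w(S)-w(S-\xi_i)-w(S-\xi_l)+w(S-\xi_i-\xi_l).$$

This difference is bounded in absolute value by $Cy_iy_l(1+|S-\xi_i-\xi_l|)^{2k}$. The off-diagonal sum is therefore at most $C(\sum E_u|\bar\omega_i|y_i)^2\le C\sum E_u|\omega_i|^2$.

For quadratic $\varphi$, write $\varphi(S)=\varphi(S-\xi_i)+\nabla\varphi(S-\xi_i)^\top\xi_i+\varphi(\xi_i)$. The first term contributes nothing, and $|E_u\nabla\varphi(S-\xi_i)|\le C(|E_uS|+E_uy_i)$. Using $y_i^2\le v_i$, (4.1) and the Cauchy–Schwarz inequality, we obtain the bound $C(\delta_n^{1/2}|E_uS|+\delta_n)=o(h^{1/2})$.

For cubic $\varphi$, we have $|\sum E_u\omega_i|\le C\delta_n^{1/2}$. Since third central moments are additive,

$$|E_u\varphi(S)|\le C\Big(|E_uS|+\sum E_uy_i^3\Big)=O(h^{1/4}).$$

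The product of these two bounds is $o(h^{1/2})$. In the centered part, subtract $\varphi(S-\xi_i)$ from $\varphi(S)$. This gives the bound $C\sum E_u|\bar\omega_i|y_i\le C\sum E_uv_i^2\le C\delta_n$. □

LEMMA 2. *Assume either the conditions of Theorem* 1, *or* (C1)–(C5) *with $F\le C$, $A=0$ and $m/\log n\to\infty$. There is an event $\mathcal E$, with probability tending to one, on which at every $u=U_j$*

$$\hat f\ge c,\qquad 0\le T\le T(0)\le C(\rho+B)^2.$$

PROOF. By (C3) and (C4), for a large fixed $L$ the matrix $m^{-1}\sum k_ig_ig_i^\top I(F_i\le L)$ has expectation at least $2cI$. This also holds near the boundary, since $\int_0^1Kzz^\top$ and $\int_{-1}^0Kzz^\top$ are positive definite. By Bernstein's inequality and a union bound over $j$, the matrix is at least $cI$, and $\hat f\ge c$, at all $U_j$ with probability tending to one.

In the same way $\max_j|S(U_j)|=o_p(\sqrt m)$. Indeed, $P(|S|>c\sqrt m)\le Ce^{-c'\sqrt m}$ in the first case, where $m\ge n^{1/3}$, and $P(|S|>c\sqrt m)\le Ce^{-c'm}$ in the second.

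In the second case $B=0$ for large $n$. In the first, choose $O(1/h)$ intervals of length $4h$ such that every window lies in one of them. The analogue of $B$ for each interval has second moment $O(\delta_n)$. Hence, for every $c>0$,

$$P\{\max_jB(U_j)>c\sqrt m\}=O\{\delta_n/(mh)\}\to0.$$

Now use the inequality $\log(1+x)\le x-x^2/\{2(1+|x|)\}$, valid for $x>-1$. Keeping the negative term only where $F_i\le L$, we get

$$\Lambda(a,0)\le C|a|(\rho+B)-\frac{c|a|^2}{1+|a|/\sqrt m}.$$

Since $\rho+B=o_p(\sqrt m)$ uniformly in $j$, the right side is negative for $|a|\ge\sqrt m$. It is at most $C(\rho+B)^2$ for smaller $|a|$. □

LEMMA 3. *Let $m/\log n\to\infty$, and let $\phi$ be a local statistic with $\sup_uE_u\phi(u)^2\le\sigma_n^2$. Then*

$$\frac1m\sum_j\phi(U_j)=\frac1h\int_0^1E_u\phi(u)\,f(u)\,du+O_p(\sigma_nh^{-1/2}).$$

PROOF. Partition $[0,1]$ into intervals $I_b$ of length between $h/2$ and $h$. Let $\phi_b=m^{-1}\sum_{U_j\in I_b}\phi(U_j)$ if $I_b$ contains at most $Cm$ points, and let $\phi_b=0$ otherwise. For large $C$, this truncation changes the sum with probability $o(1)$ and changes its mean by $O(\sigma_nh^{-1}e^{-cm})$. The Cauchy–Schwarz inequality gives $E\phi_b^2\le C\sigma_n^2$.

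Consider two intervals whose $h$-neighborhoods are disjoint. For each neighborhood, record an observation if it falls there and record a dummy value otherwise. A function of one such record is a constant plus a function $\chi$ supported on the neighborhood, and $(E\chi)^2\le Ch\operatorname{Var}\chi$. For the two neighborhoods $\operatorname{Cov}(\chi,\chi')=-E\chi\,E\chi'$. Thus the two records of a single observation have maximal correlation $O(h)$.

For independent pairs, the maximal correlation between the vector of first components and the vector of second components equals the largest maximal correlation within a pair [Witsenhausen (1975)]. Hence $|\operatorname{Cov}(\phi_b,\phi_{b'})|\le Ch\sigma_n^2$. Each $b$ has only $O(1)$ indices $b'$ to which this does not apply. It follows that $\operatorname{Var}(\sum\phi_b)\le C\sigma_n^2/h$. □

LEMMA 4. *Under the assumptions of Lemma* 2, *there is $\eta_0>0$ such that for every $C_1$ there are $C_2$ and $c_0>0$ with the following property for large $n$. Suppose that $\mathcal E$ holds, that $u=U_j$ is interior and that $\Delta\rho^2\le c_0$. Let $b^*\in\mathcal S_{r'}$ and $|a^*|+|b^*|\le C_1\rho$. Suppose that, for some $t$ and $0\le\omega\le\eta_0$,*

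$$\big|\Lambda(a^*+\alpha,b^*+\gamma)-t+\tfrac12\alpha^\top\mathbf V\alpha+\alpha^\top\mathbf D\gamma\big|\le\eta_0(|\alpha|^2+|\gamma|^2)+\omega \tag{A.2}$$

*whenever $\gamma\in\mathcal S_{r'}$ and $|\alpha|+|\gamma|\le C_2\rho$. Then $|T-t|\le\omega$.*

PROOF. For small $c_0$ we have $B=0$, since $B$ is either zero or larger than one. Also $\sum v_i\le C$ and $\rho\max y_i\le\rho\Delta^{1/2}\le c_0^{1/2}$. All $b\in\mathcal S_{r'}$ of order $\rho$ are feasible, because $\rho/\sqrt m\le c_0$ and $|\beta^0|\le M/2+o(1)$.

Put $S(b)=\sqrt m\,\hat g(\beta^0+m^{-1/2}b)$. We first show that

$$|S(b)|\ge c|b|-\rho\qquad\text{for all feasible }b.$$

We have $|S(b)-S+\hat Db|\le C|b|^2/\sqrt m$. By (C4), this proves the bound for $|b|\le\eta_1\sqrt m$ when $\eta_1$ is small. Next, $\hat g$ is Lipschitz with constant $C\sum v_i\le C$. Its mean is $h^{-1}E\{k_2g_2(u,\beta)\}+o(1)$, and $\beta^0(u)=(A(u)^\top,0)^\top+o(1)$. If $\mathcal N$ is fine enough and $c_0$ is small enough, (C5) therefore gives $|S(b)|\ge c\sqrt m$ for $|b|\ge\eta_1\sqrt m$. This proves the bound, since $|b|\le2M\sqrt m$.

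Take $a$ of length $\rho$ in the direction of $S(b)$, and use $\log(1+x)\ge x-x^2$ for $|x|\le1/2$. This gives $T(b)\ge c\rho|b|-C\rho^2$. As $T(0)\le C\rho^2$, the infimum defining $T$ may be restricted to $|b|\le C\rho$.

For such $b=b^*+\gamma$, take $\alpha=-\mathbf V^{-1}\mathbf D\gamma$ in (A.2). If $C_2$ is large and $\eta_0$ is small, then

$$T(b)\ge t-\omega+(c-C\eta_0)|\gamma|^2\ge t-\omega .$$

For the upper bound take $\gamma=0$. By (A.2), $\Lambda(a^*+\alpha,b^*)\le t+\omega$ for $|\alpha|\le1$. For small $\eta_0$, its values on $|\alpha|=1$ lie below its value at $\alpha=0$. Concavity in $a$ gives $T(b^*)\le t+\omega$. □

LEMMA 5. *Under the conditions of Theorem* 1, *there is a local statistic $Q'$ such that, on $\mathcal E$ and at every interior $u=U_j$,*

$$|2mf(u)R_{r'}(u)-S^\top\mathbf PS-Q'|\le C\Delta^2\rho^6 .$$

*Moreover, $E_u\Delta^2\rho^6=o(h^{1/2})$, $E_uQ'=o(h^{1/2})$ and $E_uQ'^2=o(1)$.*

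PROOF. We start with the means of $\hat V$, $\hat D$ and $\hat f_0$. Replacing $e_u$ by zero changes them by $O(\bar e)$. The Lipschitz conditions account for an error $O(h)$, and the first observation for $O(1/m)$. Truncation contributes $O(\delta_n)$. For $\hat D$ this follows from

$$E[F^{(1)}I(F>\sqrt m)|U]\le C(\delta_n/m)^{1/2}\le C\delta_n .$$

Hence

$$|E_u\hat V-\mathbf V|+|E_u\hat D-\mathbf D|+|E_u\hat f_0-f(u)|\le C(h+\bar e+\delta_n)=o(h^{1/2}). \tag{A.3}$$

The coefficients of $H$ have means $O(\delta_n^{1/2})$. Applying (A.1) and (4.1) to each term of $\Delta^2$ gives $E_u\Delta^2\rho^6=o(h^{1/2})$.

Define

$$\Lambda_0(a,b)=a^\top S-a^\top\mathbf Db-\tfrac12a^\top\mathbf Va,$$

$$\Lambda_1(a,b)=-a^\top(\hat D-\mathbf D)b-\tfrac12a^\top(\hat V-\mathbf V)a+H(a,b).$$

The stationary point $(a^*,b^*)$ of $\Lambda_0$, with $b\in\mathcal S_{r'}$, is a bounded linear function of $S$, and $2\Lambda_0(a^*,b^*)=S^\top\mathbf PS$. Put

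$$Q'=2\Lambda_1(a^*,b^*)-S^\top\mathbf PS\,\{\hat f_0-f(u)\}/f(u).$$

Then $|Q'|\le C\Delta\rho^3$, so $E_uQ'^2=o(1)$. Each term of $Q'$ is a quadratic form in $S$ times an entry of $\hat V-\mathbf V$, $\hat D-\mathbf D$ or $\hat f_0-f(u)$, or a cubic form in $S$ times a coefficient of $H$. Lemma 1 and (A.3) give $E_uQ'=o(h^{1/2})$.

Suppose that $\Delta\rho^2\le c_0$, with $c_0$ small, so that $B=0$. Let $|a|+|b|\le C\rho$, and put $x_i=m^{-1/2}a^\top g_i(u,\beta^0+m^{-1/2}b)$. Then

$$\log(1+x_i)=x_i-x_i^2/2+x_i^3/3+O(\rho^4y_i^4).$$

Expand $x_i$, $x_i^2$ and $x_i^3$ in $b$ to orders two, one and zero, respectively. The remainders are bounded by $C\rho^4m^{-2}$ times

$$F_i^{(3)},\qquad (F_i^{(1)})^2+F_iF_i^{(2)},\qquad F_i^2F_i^{(1)}.$$

The last two, divided by $m^2$, are $O(v_i^2)$. Summing gives $|\Lambda-\Lambda_0-\Lambda_1|\le C\Delta^2\rho^4$.

On the same set, $\Lambda_1$ is Lipschitz with constant $C\Delta\rho^2$, and

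$$C\Delta\rho^2(|\alpha|+|\gamma|)\le\eta_0(|\alpha|^2+|\gamma|^2)+C'\Delta^2\rho^4 .$$

So (A.2) holds with $t=(\Lambda_0+\Lambda_1)(a^*,b^*)$ and $\omega=C\Delta^2\rho^4$. We also have $2mfR_{r'}=2Tf/\hat f$ and $f/\hat f=1-(\hat f_0-f)/f+O(\Delta^2)$. Lemma 4 now yields the asserted inequality.

If instead $\Delta\rho^2>c_0$, Lemma 2 bounds the left side of that inequality by $C(\rho^2+B^2+\Delta\rho^3)\le C\Delta^2\rho^6$.

Finally, suppose that $nh^2\to\infty$ and that no third derivative is assumed. Omit $\ddot g_i$ from $H$, and expand $x_i$ only to first order. In $\Delta^2$, replace $m^{-2}\sum J_iF_i^{(3)}$ by $m^{-3/2}\sum J_iF_i^{(2)}$. The new term has mean $O(m^{-1/2})=o(h^{1/2})$, and the rest of the proof is unchanged. □
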